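\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Crosscap number two $(1,1)$ knots]
{A short proof of the classification of crosscap number two $(1,1)$ knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E. Ram\'{\i}rez-Losada and L. G. Valdez-S\'anchez proved that a
$(1,1)$ knot of crosscap number two is a torus knot, a 2-bridge knot,
a satellite knot, or the boundary of two standard Moebius bands
joined by a monotone band. We give a short, self-contained proof. The
spanning Klein bottle is only put in general position, and we follow
a single arc of its intersection with the level tori.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

H. Matsuda \cite{matsuda} determined the genus one knots in $S^3$
that have a $(1,1)$ decomposition, and M. Scharlemann
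\cite{scharlemann} showed that these are all the genus one knots of
tunnel number one. The nonorientable counterpart of Matsuda's theorem
is due to E. Ram\'{\i}rez-Losada and L. G. Valdez-S\'anchez
\cite{rv1}, who later used it to find tunnel number one knots with no
$(1,1)$ decomposition \cite{rv2}. The purpose of this note is to
simplify its proof.

A knot has a {\it $(1,1)$ decomposition} if some Heegaard torus $S$
of $S^3$ cuts it into two arcs, each trivial in its solid torus. It
has {\it crosscap number two} if it is spanned by a once-punctured
Klein bottle and by no Moebius band; such a knot is nontrivial.

The statement involves the following knots. Call the tori
$S\times\{r\}$ in a product neighborhood of $S$ {\it levels}, and call
an arc {\it monotone} if the height $r$ is monotone along it. Given an
essential circle $t$ in a level, take a thin annulus crossing the
level along $t$ and insert one half-twist, of either sign. The result
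is a Moebius band, whose boundary is written $t^*$. If two such
Moebius bands, with cores $t_0,t_1$ in different levels, are joined by
a band $R$ with monotone core, the boundary of the resulting surface
is written $K(t_0^*,t_1^*,R)$.

\begin{thm}[{\cite[Theorem 1.1]{rv1}}]\label{main}
Every knot in $S^3$ that has crosscap number two and a $(1,1)$
decomposition is a torus knot, a 2-bridge knot, a satellite knot, or
one of the knots $K(t_0^*,t_1^*,R)$.
\end{thm}

The proof in \cite{rv1} follows the method of Floyd, Hatcher and
Thurston (see \cite{ht}). An essential Klein bottle is isotoped to
minimal complexity, its local extrema are excluded, and its pieces in
the two solid tori are classified. The number of level circles is then
bounded, and the remaining saddle configurations are listed, with an
argument from \cite{matsuda} identifying the 2-bridge knots among
them. The later work on genus two knots \cite{emr} rests on the same
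normal form. We know of no other proof of Theorem~\ref{main}.

We use no normal form, and we never need the surface to be
incompressible. A generic level meets it in one arc and some circles,
and we follow only the arc. An Euler characteristic count shows that
at most two changes of this arc matter. They exhibit the knot as a
band sum along two level circles, and one group presentation then
restricts the slopes of those circles. The explicit lists of 2-bridge
and satellite knots in \cite[Theorem 1.2]{rv1} are a separate result,
which we neither use nor reprove.

Several ingredients have earlier sources. Leaving the surface generic,
and counting saddles between a level that compresses downward and one
that compresses upward, is the method by which Bachman and Schleimer
\cite{bs} bound bridge distance using an orientable essential surface.
Sequences of arcs between shadows appear in \cite{cms}, and
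Lemma~\ref{shadow} is standard (cf.\ \cite{saito}). The surgery in
Lemma~\ref{slopes} is Moser's reducible surgery \cite{moser}. The
isotopies in Lemma~\ref{bands} have precedents in \cite[\S4]{rv1} and
\cite[\S3.1]{rv2}, and its part (c) plays the role of the appeal to
\cite{matsuda}. None of these results is assumed below.

We work in the smooth category and round corners without comment.
Section~\ref{arcs} contains the count, Section~\ref{sums} treats the
band sums, and Section~\ref{proof} proves Theorem~\ref{main}.

\section{$(1,1)$ decompositions and level arcs}\label{arcs}

Let $K$ be a knot with a $(1,1)$ decomposition. Write
$S^3=H_0\cup(S\times I)\cup H_1$, where $K$ meets each solid torus
$H_i$ in a trivial arc and meets $S\times I$ in $\{x,y\}\times I$. Let
$h:S\times I\to I$ be the projection. The level $S_r=h^{-1}(r)$ bounds
solid tori $V_0(r)\supset H_0$ and $V_1(r)\supset H_1$; we omit $r$
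when its value is immaterial, and we identify all levels with $S$. Let
$\mu_i$ be the meridian slope of $V_i$, and let $\Delta$ denote the
geometric intersection number of slopes.

Arcs in $S$ from $x$ to $y$ are taken up to isotopy fixing their
endpoints. Such an arc is an {\it $i$-shadow} if it cobounds with
$K\cap V_i$ a disk whose interior lies in the interior of $V_i$ (a
{\it cancelling disk}).

\begin{lem}\label{shadow}
Let $c\subset S\setminus\{x,y\}$ be a circle essential in $S$.
\begin{enumerate}
\item[(a)] If $c$ bounds a disk in $V_i\setminus K$, then every arc
from $x$ to $y$ that misses $c$ is an $i$-shadow.
\item[(b)] If $c$ has slope $\mu_i$ and misses an $i$-shadow, then $c$
bounds a disk in $V_i\setminus K$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The disk $D$ bounded by $c$ is a meridian disk of $V_i$. Surgering
a cancelling disk along innermost circles and outermost arcs in $D$
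makes it disjoint from $D$. So $K\cap V_i$ is an unknotted arc in the
ball obtained by cutting $V_i$ along $D$. It is then parallel to every
arc from $x$ to $y$ in the boundary sphere, since all such arcs are
isotopic.

(b) The arc $K\cap V_i$ is isotopic, fixing $\partial V_i$, to the
shadow pushed slightly into $V_i$. The latter misses a meridian disk
bounded by $c$.
\end{proof}

Let $F$ be any compact connected surface in $S^3$ with $\partial F=K$.
The pair $(H_i,K\cap H_i)$ is a ball containing an unknotted arc, with
a 1-handle attached. By an isotopy preserving $K$, shrink the ball
until it meets $F$ in a half-disk, and move the feet of the handle off
this half-disk. After a perturbation of $F$ we have:
\begin{enumerate}
\item[(G1)] for $i=0,1$, $F$ is transverse to $S_i$ and the arc
component of $F\cap S_i$ is an $i$-shadow;
\item[(G2)] $h$ is a Morse function on $F\cap(S\times I)$, with
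distinct critical values.
\end{enumerate}
There are no critical points on $K$, which is transverse to the
levels.

The points $x,y$ are the only vertices of odd valence in the graph
$F\cap S_r$, so they lie in one component $\Gamma$. Either $\Gamma$ is
an arc, the {\it level arc}, or it contains a saddle $v$. In the
second case $\Gamma$ consists of a loop $\gamma$ based at $v$ and two
edges joining $v$ to $x$ and $y$, and the level arcs just below and
just above lie in a small regular neighborhood of $\Gamma$ in $S$. If
$\gamma$ is trivial in $S$, these two arcs lie in a disk and are
isotopic. If $\gamma$ is essential in $S$, we call the level
{\it active}. Thus the class of the level arc changes only at active
levels.

At an active level $r$, let $P$ be the component of
$F\cap(S\times[r-\varepsilon,r+\varepsilon])$ containing $\Gamma$, for
small $\varepsilon$. It is a regular neighborhood of $\Gamma$ in $F$.
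One boundary circle of $P$ consists of the two level arcs and two
segments of $K$. Since $F$ is transverse to $S_r$ along
$\gamma\setminus\{v\}$, the local model $h=r+u_1u_2$ at the saddle
gives two possibilities.
\begin{itemize}
\item The ends of $\gamma$ are adjacent at $v$. Then $\gamma$ is
two-sided in $F$ and can be pushed off $\Gamma$ in $S$. The surface
$P$ is an annulus, and its other boundary circle, the {\it rim} of
$\gamma$, lies in $S_{r\pm\varepsilon}$ and has the slope of $\gamma$.
\item The ends of $\gamma$ are opposite at $v$. Then the normal line
to $\gamma$ in $F$ crosses the level direction exactly once, at $v$.
So $\gamma$ is one-sided in $F$, and a thin neighborhood of it in $F$
is a Moebius band bounded by $\gamma^*$.
\end{itemize}

List the level arcs from bottom to top, taking one for each interval
between active levels. By (G1) the list begins with a 0-shadow and
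ends with a 1-shadow. Choose a shortest block of consecutive terms
$\alpha_0,\dots,\alpha_n$ with this property. Then
\begin{equation}\label{minimal}
\text{in this block, only $\alpha_0$ is a 0-shadow and only
$\alpha_n$ is a 1-shadow.}
\end{equation}
For $0\le j<n$, let $r_j$ be the active level between $\alpha_j$ and
$\alpha_{j+1}$, and let $\Gamma_j,\gamma_j,v_j,P_j$ be as above.

\begin{lem}\label{loops}
No $\gamma_j$ bounds a disk in $F$. If $n\ge1$, then
$\Delta(\gamma_0,\mu_0)\ne0$ and $\Delta(\gamma_{n-1},\mu_1)\ne0$.
\end{lem}

\begin{proof}
The complement $S\setminus\Gamma_j$ is an open annulus, whose core
$c_j$ has the slope of $\gamma_j$ and misses $\alpha_j$ and
$\alpha_{j+1}$. By \eqref{minimal} and Lemma~\ref{shadow}(a), $c_j$
bounds no disk in $V_0\setminus K$ or in $V_1\setminus K$. The second
assertion now follows from Lemma~\ref{shadow}(b).

Suppose that $\gamma_j$ bounds a disk $D\subset F$. The other two
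edges of $\Gamma_j$ run to $\partial F$, so $D\cap\Gamma_j=\gamma_j$.
Hence the interior of $D$ meets $S_{r_j}$ transversely, in circles
disjoint from $\Gamma_j$. Among these circles and $\gamma_j$, consider
those essential in $S$, and let $c$ be one that is innermost in $D$.
The subdisk bounded by $c$ meets the level otherwise only in circles
that bound disks in $S\setminus\Gamma_j$. Removing these by innermost
disk exchanges gives a disk bounded by $c$ in $V_0\setminus K$ or in
$V_1\setminus K$. But $c$ is isotopic to $c_j$ in $S\setminus\{x,y\}$;
if $c=\gamma_j$, this is because $\gamma_j$ is two-sided. This
contradicts the first paragraph.
\end{proof}

Let $F'$ be the closure of $F\setminus\bigcup_jP_j$.

\begin{lem}\label{count}
We have $n\le1-\chi(F)$. If equality holds, then each component of
$F'$ that contains a rim is a Moebius band or an annulus bounded by
two rims.
\end{lem}

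\begin{proof}
Each $P_j$ has Euler characteristic zero and meets $F'$ in two arcs
and possibly a rim, so $\chi(F)=\chi(F')-2n$. The boundary of $F'$
consists of the rims and of $n+1$ circles that meet $K$. No component
of $F'$ is closed, and no rim bounds a disk, by Lemma~\ref{loops}.
Therefore $\chi(F')\le n+1$. Equality forces those $n+1$ circles to
bound disks and all other components to have Euler characteristic
zero.
\end{proof}

\section{Band sums of level circles}\label{sums}

Let $\gamma_0,\gamma_1$ be essential circles in levels $r_0<r_1$, and
let $\beta$ be a monotone arc joining them. For each $i$, let $J_i$ be
either $\gamma_i$ or $\gamma_i^*$. A {\it monotone band sum} of $J_0$
and $J_1$ is a knot obtained by joining them with a thin band along
$\beta$, with any number of half-twists. The knots $K(t_0^*,t_1^*,R)$
are the monotone band sums of $t_0^*$ and $t_1^*$.

The first lemma concerns the block chosen in Section~\ref{arcs}.

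\begin{lem}\label{shape}
If $n=0$, then $K$ is trivial. If $n=1$, then $K$ is a torus knot or
bounds a Moebius band. If $n=2$, then $K$ is a monotone band sum of
$J_0$ and $J_1$, where $J_i=\gamma_i$ if $\gamma_i$ is two-sided in
$F$ and $J_i=\gamma_i^*$ otherwise.
\end{lem}

\begin{proof}
If $n=0$, two cancelling disks with a common shadow form a disk
spanning $K$. Otherwise we build a new surface $G$ from the pieces
$P_j$. Attach a cancelling disk below $P_0$ along $\alpha_0$, and
another above $P_{n-1}$ along $\alpha_n$. The top arc of $P_{j-1}$ is
isotopic to the bottom arc of $P_j$; join them by the trace of an
isotopy, a rectangle that meets each intermediate level in one arc
from $x$ to $y$. These pieces lie in successive layers, and the added
ones meet the dividing levels only in the gluing arcs. So $G$ is
embedded, and $\partial G$ consists of $K$ and the rims.

If $n=1$, then $G$ is a Moebius band or an annulus with core
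$\gamma_0$. In the latter case $K$ is isotopic to $\gamma_0$.

If $n=2$, there is a monotone arc $\beta\subset G$ that ascends from
$v_0$ to the top arc of $P_0$, crosses the rectangle, and ascends from
the bottom arc of $P_1$ to $v_1$. The graph
$\gamma_0\cup\beta\cup\gamma_1$ is a spine of $G$. Shrink $G$ to a
thin neighborhood $B_0\cup R\cup B_1$ of this spine, where $B_i$ has
core $\gamma_i$ and $R$ is a band along $\beta$. Then $K$ becomes the
boundary circle that runs along $R$. If $B_i$ is a Moebius band, its
boundary is $\gamma_i^*$. If it is an annulus, push the boundary
circle that meets $R$ onto $\gamma_i$.
\end{proof}

\begin{lem}\label{bands}
Let $K$ be a nontrivial knot which is a monotone band sum of $J_0$
and $J_1$.
\begin{enumerate}
\item[(a)] If $J_i=\gamma_i$ and $\Delta(\gamma_i,\mu_i)=2$, then $K$
is also a monotone band sum in which $J_i$ is replaced by some $t^*$
and $J_{1-i}$ is unchanged.
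\item[(b)] If $\gamma_0,\gamma_1$ have the same slope, then $K$ is
also a monotone band sum in which $J_0$ and $J_1$ have exchanged
levels.
\item[(c)] If $\gamma_0,\gamma_1$ have the same slope and
$J_i=\gamma_i$ for both $i$, then $K$ is a 2-bridge knot or a
satellite knot.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Say $i=0$. Identify $V_0(r_0)$ with $S^1\times D^2\subset
\mathbb{C}^2$ so that the levels are the tori $|z|=\text{const}\ge1/4$,
where $z$ is the coordinate of $D^2$. With a suitable longitude we may
assume that $\gamma_0=\{(w^2,w):|w|=1\}$ and that $\beta$ starts at
$(1,1)$. Shrink $D^2$, through round disks centered on the real axis,
to the disk of small radius $\delta$ about $1/2$. This carries
$\gamma_0$ to $\{(w^2,\frac12+\delta w)\}$, which is $t^*$ for the
level circle $t=S^1\times\{\frac12\}$. The end of the band is dragged
along a radial segment, so its core remains monotone.

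(b) Give $S$ a flat metric. Translating each level makes $\beta$
vertical, and a further level-preserving isotopy fixing $\beta$ makes
$\gamma_0$ and $\gamma_1$ geodesic. They then project to the same
circle $c\subset S$, so they bound the annulus $A=c\times[r_0,r_1]$,
and $\beta$ is a vertical spanning arc of $A$. The knot $K$ lies in a
regular neighborhood $W=c\times D^2$ of $A$. Choose coordinates in
which the levels cut $D^2$ in horizontal chords and $A$ corresponds to
a vertical segment with midpoint $0$. Rotating $D^2$ through the angle
$\pi$ gives the required isotopy.

(c) Keep this position, and let $E=e\times D^2$, where $e\subset c$ is
a short arc about the projection of $\beta$. The ball $E$ meets $K$ in
the two edges of the twisted band, prolonged to $\partial E$; this is
a trivial tangle. The rest of $K$ consists of two parallel copies of
the arc $c\setminus e$. If $W$ is unknotted, this arc is unknotted in
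the ball complementary to $E$. So the second tangle is also trivial,
and $K$ is a 2-bridge knot.

Suppose that $W$ is knotted. If $K$ lies in a ball in $W$, then an
orientation preserving re-embedding of $W$ as an unknotted solid torus
does not change the knot type of $K$, and the previous argument
applies. Otherwise $K$ is a satellite knot: its winding number in $W$
is even, so it is not a core of $W$.
\end{proof}

\section{Knots of crosscap number two}\label{proof}

We return to the notation of Section~\ref{arcs}. It remains to
restrict the slopes of the two-sided loops. We use the fact that a
finite subgroup of a free product, with or without amalgamation, is
conjugate into a factor \cite[I.4.3]{serre}.

\begin{lem}\label{slopes}
Suppose that $\chi(F)=-1$ and $n=2$. Let $\gamma_i$ be two-sided, and
let $Q$ be the component of $F'$ containing its rim.
\begin{enumerate}
\item[(a)] If $Q$ is an annulus, then $\gamma_0,\gamma_1$ have the
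same slope.
\item[(b)] If $Q$ is a Moebius band, then either
$\Delta(\gamma_i,\mu_i)=2$, or $\gamma_0,\gamma_1$ have the same slope
and $\Delta(\gamma_i,\mu_{1-i})=2$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry let $i=0$. Let $c\subset S_r$ be the rim of $\gamma_0$,
and put
\[
q=\Delta(\gamma_0,\mu_0),\qquad d=\Delta(\gamma_0,\gamma_1),\qquad
p=\Delta(\gamma_1,\mu_1).
\]
By Lemma~\ref{loops}, $p,q\ne0$. Let $Y$ be the result of surgery on
$c$ with the framing given by $S_r$. It is obtained by attaching a
2-handle along $c$ to each of $V_0(r)$ and $V_1(r)$, and gluing the
two pieces along their boundary spheres. The lower piece has
fundamental group $\Z/q$. In the upper piece, the annulus
$S_{r_1}\setminus\gamma_1$ separates the complement of $\gamma_1$ into
a punctured solid torus and a solid torus, around which it winds $d$
and $p$ times respectively. Hence
\[
\pi_1(Y\setminus\gamma_1)\;=\;\Z/q\;*\;\langle a,b\mid a^d=b^p\rangle .
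\]
If $d\ne0$, the second factor is an amalgamated product of two
infinite cyclic groups; it is torsion free, and $a^d\ne1$ in it. If
$d=0$, the second factor is $\Z*\Z/p$.

The surface $Q$ misses $\gamma_1$. It is transverse to $S_r$ along
$c$, so it induces the surgery framing, and capping off $c$ gives a
surface $\widehat Q\subset Y\setminus\gamma_1$.

In case (a), $\widehat Q$ is a disk bounded by the rim of $\gamma_1$.
That rim represents $a^d=b^p$, up to conjugacy and inversion, so
$d=0$.

In case (b), $\widehat Q$ is a projective plane in an orientable
3-manifold, so its regular neighborhood is a punctured
$\mathbb{R}P^3$. Thus $\Z/2$ is a free factor of
$\pi_1(Y\setminus\gamma_1)$, and hence a maximal finite subgroup. By
the presentation, either $q=2$, or $d=0$ and $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Section~\ref{arcs} to any once-punctured Klein bottle $F$
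spanning $K$. Then $n\le2$ by Lemma~\ref{count}. Since $K$ is
nontrivial and bounds no Moebius band, Lemma~\ref{shape} shows that
$K$ is a torus knot if $n\le1$.

Let $n=2$, so that $K$ is the monotone band sum given by
Lemma~\ref{shape}. If both loops are one-sided, then
$K=K(\gamma_0^*,\gamma_1^*,R)$. Otherwise one of the following holds.

\smallskip
{\bf Case (A):} {\it The slopes of $\gamma_0,\gamma_1$ differ.}

By Lemmas~\ref{count} and \ref{slopes}, each two-sided $\gamma_i$
satisfies $\Delta(\gamma_i,\mu_i)=2$. Applying Lemma~\ref{bands}(a) to
each of them puts $K$ in the form $K(t_0^*,t_1^*,R)$.

\smallskip
{\bf Case (B):} {\it The slopes agree and exactly one loop is
two-sided.}

There is only one rim, so it bounds a Moebius band in $F'$ by
Lemma~\ref{count}. By Lemma~\ref{slopes}(b), the common slope meets
$\mu_k$ twice for some $k\in\{0,1\}$. Using Lemma~\ref{bands}(b) if
necessary, place the two-sided loop in the level $r_k$. Then
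Lemma~\ref{bands}(a) puts $K$ in the form $K(t_0^*,t_1^*,R)$.

\smallskip
{\bf Case (C):} {\it The slopes agree and both loops are two-sided.}

By Lemma~\ref{bands}(c), $K$ is a 2-bridge knot or a satellite knot.
\end{proof}

If $F$ is instead a once-punctured torus, it contains no Moebius band,
and $n=2$ forces Case (C). The same proof therefore shows that a genus
one $(1,1)$ knot is a torus, 2-bridge or satellite knot, as was proved
in \cite{matsuda}.

\begin{thebibliography}{99}

\bibitem{bs}
D. Bachman and S. Schleimer, \emph{Distance and bridge position},
Pacific J. Math. \textbf{219} (2005), 221--235.

\bibitem{cms}
S. Cho, D. McCullough, and A. Seo, \emph{Arc distance equals level
number}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2801--2807.

\bibitem{emr}
M. Eudave-Mu\~noz, F. Manjarrez-Guti\'errez, and E.
Ram\'{\i}rez-Losada, \emph{Classification of genus two knots which
admit a $(1,1)$-decomposition}, arXiv:1603.08418.

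\bibitem{ht}
A. Hatcher and W. Thurston, \emph{Incompressible surfaces in 2-bridge
knot complements}, Invent. Math. \textbf{79} (1985), 225--246.

\bibitem{matsuda}
H. Matsuda, \emph{Genus one knots which admit $(1,1)$-decompositions},
Proc. Amer. Math. Soc. \textbf{130} (2002), 2155--2163.

\bibitem{moser}
L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J.
Math. \textbf{38} (1971), 737--745.

\bibitem{rv1}
E. Ram\'{\i}rez-Losada and L. G. Valdez-S\'anchez, \emph{Crosscap
number two knots in $S^3$ with $(1,1)$ decompositions},
arXiv:math/0511005.

\bibitem{rv2}
E. Ram\'{\i}rez-Losada and L. G. Valdez-S\'anchez, \emph{Hyperbolic
$(1,2)$-knots in $S^3$ with crosscap number two and tunnel number
one}, arXiv:0812.3086.

\bibitem{saito}
T. Saito, \emph{Genus one 1-bridge knots as viewed from the curve
complex}, Osaka J. Math. \textbf{41} (2004), 427--454.

\bibitem{scharlemann}
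M. Scharlemann, \emph{There are no unexpected tunnel number one knots
of genus one}, Trans. Amer. Math. Soc. \textbf{356} (2004),
1385--1442.

\bibitem{serre}
J.-P. Serre, \emph{Trees}, Springer-Verlag, Berlin, 1980.

\end{thebibliography}

\end{document}
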